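\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\support}{{\mathrm{suppt}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cV}{{\mathcal{V}}}

\begin{document}

\title{Infinite families of near MDS codes supporting $t$-designs for every $t$, and of cyclic codes supporting 4-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Tang and Ding constructed almost MDS cyclic and negacyclic codes which, together with their duals, support $3$-designs. The largest strength obtained so far from an infinite family of linear codes is $4$, and no linear code has been known to support a nontrivial simple $6$-design. This paper shows that every strength occurs. Let $t\geq 2$, let $k\geq 8t$, and let $p>t$ be a prime. We construct an infinite family of near MDS codes of dimension $k$ in characteristic $p$ such that the codewords of each nonzero weight, in the code and in its dual, support a simple $t$-design. Exactly two weights of the code and two weights of its dual, including both minimum weights, give nontrivial designs. The size of the field is polynomial in the length, and the weight distributions are determined. These codes are not claimed to be constacyclic. Among cyclic codes, we present a $[q+1,q/4+4,q/2]$ code over $\gf(q)$ supporting a $4$-design for every $q=2^s$ with $s\geq 4$. The earlier families of cyclic codes supporting $4$-designs require $s$ to be odd.
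\end{abstract}

\begin{IEEEkeywords}
Cyclic code, linear code, near MDS code, subset sum, $t$-design.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

A $t$-$(n,k,\lambda)$ \emph{design} consists of a set of $n$ points and a nonempty set $\cB$ of $k$-subsets, the \emph{blocks}, such that any $t$ distinct points lie together in precisely $\lambda$ blocks. The number $t$ is its \emph{strength}. Since $\cB$ is a set, all designs in this paper are simple. A design is \emph{complete} if every $k$-subset is a block, and \emph{nontrivial} if it is not complete and $t<k<n-t$. For $0\leq i\leq t$, any $i$ points lie in
\begin{equation}\label{eq:lambda}
\lambda_i=\lambda\binom{n-i}{t-i}\Big/\binom{k-i}{t-i}
\end{equation}
blocks. When $n\geq k+t$, the complements of the blocks form a $t$-design as well.

Let $\C$ be an $[n,k,d]$ linear code over $\gf(q)$, and write $A_w$ and $A_w^\perp$ for the numbers of words of weight $w$ in $\C$ and in $\C^\perp$. The code is \emph{almost MDS} if $d=n-k$, and \emph{near MDS} if $\C$ and $\C^\perp$ are both almost MDS. It is \emph{constacyclic} if it is invariant under a map $(c_0,\ldots,c_{n-1})\mapsto(\eta c_{n-1},c_0,\ldots,c_{n-2})$ with $\eta\neq0$. The cases $\eta=1$ and $\eta=-1$ give the cyclic and the negacyclic codes. Let $\cB_w(\C)$ be the set of supports of the words of weight $w$ in $\C$. If this is the block set of a $t$-design on the $n$ coordinates, then these words are said to \emph{support} a $t$-design. The classical tools for proving this property are the Assmus--Mattson theorem \cite{AM69} and multiply transitive automorphism groups.

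Ding and Tang \cite{DT20} found an infinite family of near MDS codes supporting $3$-designs. Wang, Tang and Ding \cite{WTD23} extended it to almost MDS cyclic codes in every odd characteristic, added two families of negacyclic codes, and proved that all these codes and their duals support $3$-designs. Their work has since been carried over to other constacyclic codes \cite{HLWZ26}, and the designs of their cyclic codes have been identified \cite{WQH26}. Further $3$-designs from codes appear in \cite{WWH26,ZZWL25}. Strength $4$ was reached by Tang and Ding \cite{TD21} with cyclic near MDS codes of length $2^s+1$ for odd $s$; see also \cite{YZ22}. Very recently, Baek and Kim \cite{BK26} found a second family of this kind, again for odd $s$.

It was pointed out in \cite{WTD23} that only sporadic linear codes were known to support $5$-designs, and that none was known to support a nontrivial $6$-design. To our knowledge this has not changed, although nontrivial $t$-designs exist for all $t$ by Teirlinck's theorem \cite{Teirlinck87}.

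The main result of this paper, Theorem~\ref{thm-main}, removes the restriction on the strength. For every $t\geq2$, every $k\geq 8t$ and every prime $p>t$, it provides infinitely many near MDS codes of dimension $k$ and characteristic $p$ which, together with their duals, support nontrivial $t$-designs. Compared with the theorems of \cite{WTD23}, it keeps the almost MDS property and raises the strength from $3$ to an arbitrary $t$, but it does not keep the constacyclic structure. Our second result, Theorem~\ref{thm-cyclic}, stays among the cyclic codes of length $q+1$ over $\gf(q)$. It gives strength $4$ for all $q=2^s\geq16$, whether $s$ is odd or even.

The blocks in our main construction are the $k$-subsets with a prescribed sum of a set $P\subseteq\gf(q)$. The passage from subset sums to near MDS codes is known. It was used to obtain $2$-designs and $3$-designs in \cite{ZZWL25}, where $P$ is $\gf(2^m)$ or $\gf(2^m)^*$, and it was studied for elliptic curves in \cite{LTFL25}. Subset sums over a whole abelian group are treated in \cite{LTFZ26}, and designs whose blocks are exactly the zero-sum $k$-subsets of the point set are the strongly additive designs of the theory begun in \cite{CFP17}. What is new here is the set $P$, a union of cosets of many different subspaces, chosen so that the design property holds for a prescribed $t$.

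Section~\ref{sec-prel} fixes the notation and recalls two known facts. Section~\ref{sec-nmds} constructs the near MDS codes, and Section~\ref{sec-cyclic} the cyclic codes. Section~\ref{sec-final} summarizes the results and states what remains open.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}

The following conventions are used throughout.
\begin{itemize}
\item $[a]=\{1,\ldots,a\}$ and $(x)_a=x(x-1)\cdots(x-a+1)$. The coefficient of $y^a$ in a power series $f$ is $[y^a]f$.
\item A \emph{weighted $t$-design of index $\lambda>0$} on a set $X$ is a nonnegative function $\omega$ on the $k$-subsets of $X$ such that $\sum_{S\supseteq T}\omega(S)=\lambda$ for every $t$-subset $T$.
\item If $X$ is partitioned into \emph{cells} $X_i$ with $i\in I$, the \emph{pattern} of $S\subseteq X$ is the vector $(|S\cap X_i|)_{i\in I}$. The cells of $I\times[m]$ are the sets $\{i\}\times[m]$.
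\item A \emph{pattern on $I$} is a vector $\kappa$ of nonnegative integers indexed by $I$. Its entries have sum $k$ unless another size is specified. We put $\support(\kappa)=\{i:\kappa_i>0\}$.
\item $N_\kappa(T)$ is the number of subsets of $X$ that have pattern $\kappa$ and contain $T$.
\item A pattern $\kappa$ is \emph{anchored} if a set $\cA(\kappa)$ of exactly $k-t$ indices $i$ with $\kappa_i=1$ has been chosen. These indices are its \emph{anchors}. The other entries form its \emph{head}, a pattern of size $t$. In particular, no entry of an anchored pattern exceeds $t$.
\end{itemize}

\subsection{The weight distributions of near MDS codes}

\begin{lemma}[\cite{DL95}]\label{lem-DL}
Let $\C$ be an $[n,k,n-k]$ near MDS code over $\gf(q)$. For $1\leq i\leq k$,
$$A_{n-k+i}=\binom{n}{k-i}\sum_{j=0}^{i-1}(-1)^j\binom{n-k+i}{j}(q^{i-j}-1)+(-1)^i\binom{k}{i}A_{n-k}.$$
\end{lemma}

The lemma applies also to $\C^\perp$, with $n-k$ in place of $k$.

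\subsection{An interpolation formula}

A real function on the subsets of a finite set $X$ has \emph{degree at most $t$} if it is a polynomial of degree at most $t$ in the indicator variables of the points. The next formula is standard.

\begin{lemma}\label{lem-interp}
If $F$ has degree at most $t$ and $|S|=k>t$, then
$$F(S)=\sum_{A\subseteq S,\ |A|\leq t}(-1)^{t-|A|}\binom{k-|A|-1}{t-|A|}F(A).$$
\end{lemma}

\begin{proof}
By linearity we may assume that $F(A)$ is $1$ if $D\subseteq A$ and $0$ otherwise, where $|D|=d\leq t$. If $D\not\subseteq S$, both sides vanish. If $D\subseteq S$, the right side is $\sum_{i=0}^{t-d}\binom{k-d}{i}\binom{t-k}{t-d-i}$, which equals $\binom{t-d}{t-d}=1$ by Vandermonde's identity.
\end{proof}

\section{A family of near MDS codes supporting $t$-designs}\label{sec-nmds}

In this section we fix integers $t\geq2$ and $k\geq8t$ and a prime $p>t$. A \emph{constant} is a number depending only on $t$, $k$ and $p$.

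The plan is as follows. The point set will be a union of cosets of size $m$, which serve as cells. If a pattern has enough anchors, a condition on the sum of the points retains an exact fraction of the sets with that pattern, even after $t$ points have been prescribed. We shall control which patterns are retained, and we shall make the fractions proportional to prescribed powers of $1/m$. However, $m$ has to be very large compared with the number of patterns. We therefore begin with a weighted design on anchored patterns whose weights are polynomials in the reciprocal of the cell size, with fixed nonnegative coefficients.

\subsection{A weighted design valid for all cell sizes}

\begin{lemma}\label{lem-base}
There are constants $l\geq k$ and $c'>0$, and nonnegative integers $e_j(\kappa)$ for $0\leq j\leq t-1$ and patterns $\kappa$ on $[l]$, with the following properties.
\begin{enumerate}
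\item[{\rm (i)}] $e_j(\kappa)=0$ unless at least $k-t$ entries of $\kappa$ are equal to $1$.
\item[{\rm (ii)}] For every integer $M\geq k$ and every $t$-subset $T$ of $[l]\times[M]$,
$$\sum_{\kappa}\sum_{j=0}^{t-1}e_j(\kappa)M^{-j}N_\kappa(T)=c'M^{k-t}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l\geq k$ be arbitrary for the moment, and put $v=lM$. The \emph{core} of a subset $S$ of $[l]\times[M]$ consists of the points of $S$ that share their cell with another point of $S$. If a core $C$ has $c$ points and meets $h$ cells, then exactly $\binom{l-h}{a-c}M^{a-c}$ sets of size $a\geq c$ have core $C$. For $c\leq t$ define the polynomial
$$R_{c,h}(v)=\sum_{a=c}^{t}\frac{(-1)^{t-a}}{k-a}\binom{v-a}{t-a}\binom{l-h}{a-c}\left(\frac{v}{l}\right)^{a-c}.$$
For a $k$-set $S$ whose core has $c$ points and meets $h$ cells, put
$$\omega(S)=M^cR_{c,h}(v)\Big/\binom{l-h}{k-c}\quad\text{if } c\leq t,\qquad \omega(S)=0\quad\text{if } c>t.$$

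\noindent{\bf Step 1:} We show that $\sum_{S\supseteq T}\omega(S)=M^k/(k-t)$ for every $t$-set $T$.

Let $\mathcal O$ be the orbit of $T$ under the group of permutations preserving the partition into cells. Let $F_0(S)$ count the members of $\mathcal O$ contained in $S$. Since $\omega$ is invariant under this group,
$$\sum_{S\supseteq T}\omega(S)=|\mathcal O|^{-1}\sum_S\omega(S)F_0(S).$$
If $S$ has pattern $\kappa$, then $F_0(S)=\sum_\tau\prod_i\binom{\kappa_i}{\tau_i}$, where $\tau$ runs through the distinct rearrangements of the pattern of $T$. This is a symmetric polynomial of degree $t$ in $\kappa_1,\ldots,\kappa_l$. It is therefore a polynomial in $P_j=\sum_i(\kappa_i)_j$, $1\leq j\leq t$, of weighted degree at most $t$ when $P_j$ has weight $j$. Replace $P_1$ by the number $k$, and call the resulting function $F$. Then $F$ has degree at most $t$ and agrees with $F_0$ on $k$-sets. Since $P_2,\ldots,P_t$ take the same values on a set and on its core, so does $F$.

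The mean value of $F$ over all $k$-sets is $|\mathcal O|(k)_t/(v)_t$. By Lemma~\ref{lem-interp} it also equals
\begin{align*}
\sum_{a=0}^t(-1)^{t-a}\binom{k-a-1}{t-a}\frac{(k)_a}{(v)_a}\sum_{|A|=a}F(A)
&=\frac{(k)_{t+1}}{(v)_t}\sum_{C}F(C)R_{c,h}(v)\\
&=\frac{(k)_{t+1}}{(v)_tM^k}\sum_S\omega(S)F(S).
\end{align*}
Here $C$ runs through the cores with at most $t$ points. For the first equality we grouped the sets $A$ by their cores and used
$$\binom{k-a-1}{t-a}\frac{(k)_a}{(v)_a}=\frac{(k)_{t+1}}{(v)_t}\cdot\frac{1}{k-a}\binom{v-a}{t-a}.$$
Comparing the two expressions for the mean proves the claim.

\noindent{\bf Step 2:} We show that all $R_{c,h}$ have nonnegative coefficients when $l$ is large.

There are only finitely many pairs $(c,h)$, and $R_{c,h}$ has degree at most $t-c$. As $l\to\infty$, its coefficients converge to those of
$$R_c(v)=\sum_{a=c}^{t}\frac{(-1)^{t-a}}{k-a}\binom{v-a}{t-a}\frac{v^{a-c}}{(a-c)!}.$$
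We have
$$\frac{(-1)^{t-a}}{k-a}\binom{v-a}{t-a}=\int_0^1x^{k-t-1}\,[y^{t-a}](1-xy)^{v-a}\,dx.$$
Summing over $a$ gives
$$R_c(v)=\int_0^1x^{k-t-1}\,[y^{t-c}]\Big((1-xy)^{-c}\exp(v\psi)\Big)\,dx,$$
where
$$\psi=\frac{y}{1-xy}+\log(1-xy)=\sum_{i\geq1}x^{i-1}\left(1-\frac{x}{i}\right)y^i.$$
For $0<x<1$, the coefficient of $y^i$ in $\psi$ is positive for every $i\geq1$. Hence the coefficient of $v^i$ in $R_c$ is positive for $0\leq i\leq t-c$, except when $c=i=0$. The exceptional coefficient vanishes already for finite $l$, because $R_{0,0}(0)=(-1)^t\binom0t/k=0$. This proves the claim.

Fix such an $l$. Then $\omega(S)$ is a combination of $M,M^2,\ldots,M^t$ whose coefficients are nonnegative rational numbers depending only on the pattern of $S$. Dividing by $M^t$ and clearing denominators yields the integers $e_j(\kappa)$. Property (i) restates the condition $c\leq t$, and (ii) follows from Step~1.
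\end{proof}

\subsection{Refining the cells}

We next subdivide the cells. This removes the multiplicities $e_j(\kappa)$, moves the patterns far apart, and records the exponent $j$ as the dimension of a vector space. The tool is the classical orthogonal array formed by the values of polynomials of small degree \cite{Bush52}.

\begin{lemma}\label{lem-refine}
There are a power $q_0$ of $p$, a finite set $I$, nonzero vectors $\pi_i\in\gf(q_0)^{5t-3}$ for $i\in I$, a set $\cK$ of anchored patterns on $I$, integers $j(\kappa)\geq0$ for $\kappa\in\cK$, and a constant $c''>0$ such that the following hold.
\begin{enumerate}
\item[{\rm (i)}] For every $m\geq k$ and every $t$-subset $T$ of $I\times[m]$,
$$\sum_{\kappa\in\cK}m^{-j(\kappa)}N_\kappa(T)=c''m^{k-t}.$$
\item[{\rm (ii)}] If $\kappa,\kappa'\in\cK$ are distinct, then at least $3t+1$ anchors of $\kappa'$ lie outside $\support(\kappa)$.
\item[{\rm (iii)}] For $\kappa\in\cK$, the vectors $\pi_i$ with $i\in\support(\kappa)$ span a space of dimension $3t-1+2j(\kappa)$. The vectors of any $k-2t$ anchors of $\kappa$ span the same space.
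\end{enumerate}
\end{lemma}

\begin{proof}
Take $l$ and $e_j$ from Lemma~\ref{lem-base}, and let $E$ be the sum of all the numbers $e_j(\mu)$. By Lemma~\ref{lem-base}(i) we may anchor every pattern $\mu$ on $[l]$ for which some $e_j(\mu)$ is nonzero. Choose a power $q_0\geq l$ of $p$ and put $Z=\gf(q_0)^{3t-3}$. Choose a finite field $W$ with $|W|\geq\max\{l,E|Z|^{3t-1}\}$. Fix distinct $\alpha_1,\ldots,\alpha_l\in\gf(q_0)$ and distinct $\alpha'_1,\ldots,\alpha'_l\in W$. Set
$$\Theta=Z\times W,\qquad I=[l]\times\Theta,\qquad \pi_{(i,z,w)}=(1,\alpha_i,\ldots,\alpha_i^{2t-1},z).$$

\noindent{\bf The patterns.} Make a list of \emph{items} in which the pair $(\mu,j)$ occurs $e_j(\mu)|\Theta|^{t-1-j}$ times. Fix an item $(\mu,j)$ and a pattern $\eta$ of size $t$ on $I$ whose projection to $[l]$ is the head of $\mu$. Let $J\subseteq[l]$ be the support of this head. For each $i\in J$ choose $z_i$ such that $(i,z_i,w)\in\support(\eta)$ for some $w$. The differences $z-z_i$ with $(i,z,w)\in\support(\eta)$ span a space of dimension at most $t-1$. Enlarge it to a subspace $U$ of $Z$ of dimension
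$$d=t-1+2j\leq 3t-3,$$
and let $u_1,\ldots,u_d$ be a basis of $U$.

Choose a polynomial $f_0$ of degree less than $t$, with coefficients in $Z$, such that $f_0(\alpha_i)=z_i$ for all $i\in J$. For each polynomial $\varphi$ of degree less than $t$ with coefficients in $Z$, put
$$f_\varphi(x)=f_0(x)+\varphi(x)\prod_{i\in J}(x-\alpha_i).$$
This polynomial has degree less than $2t$.

The number of triples (item, $\eta$, $\varphi$) is at most $E|\Theta|^{t-1}\cdot|\Theta|^t\cdot|Z|^t\leq|W|^{2t}$. We can thus assign to these triples pairwise distinct polynomials $\theta\in x^tW[x]$ of degree less than $3t$. Finally, for each $\rho\in W[x]$ of degree less than $t$, define
\begin{equation}\label{eq:tags}
z(i)=f_\varphi(\alpha_i)+\sum_{a=1}^{d}\alpha_i^{2t-1+a}u_a,\qquad w(i)=(\theta+\rho)(\alpha'_i)\qquad(i\in\cA(\mu)).
\end{equation}
The quadruple (item, $\eta$, $\varphi$, $\rho$) gives the pattern $\kappa$ on $I$ with head $\eta$ and anchors $(i,z(i),w(i))$, $i\in\cA(\mu)$. We put $j(\kappa)=j$, and let $\cK$ consist of all these patterns.

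\noindent{\bf Proof of (ii).} Different quadruples have different polynomials $\theta+\rho$, all of degree less than $3t$. Their patterns $\kappa$ and $\kappa'$ therefore have at most $3t-1$ common anchors. At most $t$ further anchors of $\kappa'$ lie in the support of the head of $\kappa$. Hence at least
$$(k-t)-(3t-1)-t\geq3t+1$$
anchors of $\kappa'$ lie outside $\support(\kappa)$. In particular, different quadruples give different patterns, so $j(\kappa)$ is well defined.

\noindent{\bf Proof of (iii).} Write $f_\varphi=\sum_{a<2t}f_{\varphi,a}x^a$. The linear map
$$\Lambda(\xi_0,\ldots,\xi_{2t+d-1})=\Big(\xi_0,\ldots,\xi_{2t-1},\ \sum_{a<2t}\xi_af_{\varphi,a}+\sum_{a=1}^d\xi_{2t-1+a}u_a\Big)$$
is injective, so its image has dimension $2t+d=3t-1+2j$. By \eqref{eq:tags}, the vector of the anchor above $i$ is $\Lambda(1,\alpha_i,\ldots,\alpha_i^{2t+d-1})$. By the Vandermonde determinant, any $2t+d$ anchors span the image of $\Lambda$. Note that $2t+d\leq5t-3\leq k-2t$. For $(i,z,w)\in\support(\eta)$ we have $z-f_\varphi(\alpha_i)=z-z_i\in U$, so $\pi_{(i,z,w)}$ lies in the image too.

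\noindent{\bf Proof of (i).} Identify $I\times[m]$ with $[l]\times[M]$, where $M=|\Theta|m$. Fix an item $(\mu,j)$ and a $t$-set $T$. We claim that
\begin{equation}\label{eq:item}
\sum_{\kappa\text{ arising from this item}}N_\kappa(T)=|\Theta|^{2t-k}N_\mu(T).
\end{equation}
Both sides count sets $S\supseteq T$ whose pattern on $[l]$ is $\mu$. Fix the $t$ points of $S$ outside the anchor cells of $\mu$; they determine $\eta$. We may assume that the remaining points of $T$, say $t'$ of them, lie in distinct anchor cells of $\mu$, since otherwise no $S$ exists. Then there are $M^{k-t-t'}$ ways to complete $S$.

Since $\cA(\mu)\cap J=\emptyset$, the values $z(i)$ at any $t'$ anchors are prescribed by exactly $|Z|^{t-t'}$ choices of $\varphi$. For each of these, the values $w(i)$ are prescribed by exactly $|W|^{t-t'}$ choices of $\rho$. So $|\Theta|^{t-t'}m^{k-t-t'}$ of the completions are counted on the left of \eqref{eq:item}. The ratio of the two counts is $|\Theta|^{2t-k}$, as claimed.

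Multiply \eqref{eq:item} by $m^{-j}$ and sum over all items. By Lemma~\ref{lem-base}(ii),
$$\sum_{\kappa\in\cK}m^{-j(\kappa)}N_\kappa(T)=|\Theta|^{3t-1-k}\sum_{\mu,j}e_j(\mu)M^{-j}N_\mu(T)=c'|\Theta|^{2t-1}m^{k-t}.$$
This proves (i).
\end{proof}

\subsection{Designs from subset sums}

Keep the data of Lemma~\ref{lem-refine}. We exclude the patterns outside $\cK$ by spending one coordinate on each of them. This is reminiscent of the way in which Ito, Saito and Nishizeki \cite{ISN87} realize an arbitrary access structure in secret sharing.

A \emph{test} is a triple $(B,\gamma,\delta)$ with $B\subseteq I$, $\gamma\in\gf(p)^I$ and $\delta\in\gf(p)$. A pattern $\kappa$ with $\support(\kappa)\subseteq B$ \emph{passes} the test if $\sum_i\kappa_i\gamma_i=\delta$, and \emph{fails} it otherwise. A pattern whose support is not contained in $B$ neither passes nor fails. A member of $\cK$ is \emph{far} from the test if at least $t+1$ of its anchors lie outside $B$. The test is \emph{admissible} if every member of $\cK$ either passes it or is far from it.

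\begin{lemma}\label{lem-tests}
There are constants $r_1$ and $r_2$ such that, for every sufficiently large $r$, some list $(B_s,\gamma_s,\delta_s)$, $1\leq s\leq r$, of admissible tests has the following properties.
\begin{enumerate}
\item[{\rm (i)}] Every pattern on $I$ that is not in $\cK$ fails at least one test.
\item[{\rm (ii)}] Every member of $\cK$ passes exactly $r_1$ tests.
\item[{\rm (iii)}] Every $i\in I$ belongs to $B_s$ for exactly $r_2$ values of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa^*\notin\cK$ be a pattern. There are two cases.

\noindent{\bf Case 1:} Every member of $\cK$ has at least $t+1$ anchors outside $\support(\kappa^*)$. Then the test $(\support(\kappa^*),0,1)$ is admissible, and $\kappa^*$ fails it.

\noindent{\bf Case 2:} Some $\kappa\in\cK$ has at most $t$ anchors outside $\support(\kappa^*)$. Then $\support(\kappa^*)$ contains at least $k-2t$ anchors of $\kappa$, and so it has at most $2t$ elements outside $\support(\kappa)$. Put $B=\support(\kappa)\cup\support(\kappa^*)$. By Lemma~\ref{lem-refine}(ii), every other member of $\cK$ has at least $t+1$ anchors outside $B$.

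The patterns $\kappa$ and $\kappa^*$ are different and have the same size, so $0\leq\kappa^*_i<\kappa_i\leq t<p$ for some $i$. Let $\gamma$ be the unit vector at $i$, and let $\delta=\kappa_i\bmod p$. Then $\kappa$ passes $(B,\gamma,\delta)$ and $\kappa^*$ fails it. This test is admissible.

Taking one test for each $\kappa^*$ gives (i). For $\kappa\in\cK$, the test $(\support(\kappa),0,0)$ is passed by $\kappa$, and all other members of $\cK$ are far from it. Appending copies of such tests gives (ii). All members of $\cK$ are far from each test $(\{i\},0,0)$, so appending copies of these gives (iii) and preserves (ii). Copies of $(\emptyset,0,0)$ now lengthen the list as much as we wish.
\end{proof}

\begin{lemma}\label{lem-sum}
There are positive constants $c_1,c_2,c_3$ with the following property. For every sufficiently large power $Q$ of $q_0$, put
\begin{equation}\label{eq:param}
n=c_1Q^2,\qquad q=c_2Q^{5t-2},\qquad \lambda=c_3Q^{2k-5t}.
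\end{equation}
Then $q$ is a power of $p$, and there are an $n$-subset $P$ of $\gf(q)$ and an element $b\in\gf(q)$ such that the $k$-subsets of $P$ with sum $b$ form a $t$-$(n,k,\lambda)$ design.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-tests} with $r=r_2+\log_pQ$. Let
$$V=\gf(Q)^{5t-3}\oplus\gf(p)^r.$$
This is the additive group of a field of order $q=p^{r_2}Q^{5t-2}$. For $i\in I$ define
\begin{align*}
H_i&=\gf(Q)\pi_i\oplus\{y\in\gf(p)^r: y_s=0\text{ whenever }i\in B_s\},\\
g_i&=\big(0,(\gamma_{1,i},\ldots,\gamma_{r,i})\big),
\end{align*}
and put $b=(0,(\delta_1,\ldots,\delta_r))$. By Lemma~\ref{lem-tests}(iii), each $H_i$ has $m:=Q^2$ elements. Let $X$ be the formal disjoint union of the cells $X_i=g_i+H_i$, so that $|X|=n=|I|Q^2$. Call a $k$-subset of $X$ a \emph{block} if its vectors add up to $b$.

Suppose first that a $k$-set has a pattern $\kappa^*\notin\cK$. This pattern fails some test $s$. For $i\in B_s$, all vectors of $X_i$ have the entry $\gamma_{s,i}$ in position $s$ of $\gf(p)^r$. The sum of the set therefore has the entry $\sum_i\kappa^*_i\gamma_{s,i}\neq\delta_s$ there, and the set is not a block.

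Now let $\kappa\in\cK$. Let $L_\kappa$ be the $\gf(Q)$-span of the $\pi_i$ with $i\in\support(\kappa)$, and put
$$H_\kappa=L_\kappa\oplus\{y\in\gf(p)^r:y_s=0\text{ whenever $\kappa$ passes test }s\}.$$
Then $H_i\subseteq H_\kappa$ for all $i\in\support(\kappa)$, and $b-\sum_i\kappa_ig_i\in H_\kappa$. So every set with pattern $\kappa$ has its sum in $b+H_\kappa$. Lemmas~\ref{lem-refine}(iii) and \ref{lem-tests}(ii) give
\begin{equation}\label{eq:size}
|H_\kappa|=Q^{3t-1+2j(\kappa)}p^{r-r_1}=p^{r_2-r_1}Q^{3t}m^{j(\kappa)}.
\end{equation}

Let $T$ be a $t$-subset of $X$, and let $\cA'$ be the set of anchors of $\kappa$ whose cells do not meet $T$. At most $t$ anchors are missing from $\cA'$. Hence the vectors $\pi_i$ with $i\in\cA'$ span $L_\kappa$, by Lemma~\ref{lem-refine}(iii). Moreover, $\kappa$ is far from every test $s$ that it does not pass, so $\cA'\not\subseteq B_s$ for such $s$. It follows that
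$$\sum_{i\in\cA'}H_i=H_\kappa.$$

Consider the sets $S\supseteq T$ with pattern $\kappa$, and fix all their points outside the cells indexed by $\cA'$. The remaining points range freely over $\prod_{i\in\cA'}(g_i+H_i)$. The sum of $S$ then takes every value in $b+H_\kappa$ equally often. Thus exactly $N_\kappa(T)/|H_\kappa|$ blocks have pattern $\kappa$ and contain $T$. By \eqref{eq:size} and Lemma~\ref{lem-refine}(i), the total number of blocks containing $T$ is
$$\sum_{\kappa\in\cK}\frac{N_\kappa(T)}{|H_\kappa|}=c''p^{r_1-r_2}Q^{2k-5t}.$$
This is positive and independent of $T$, so the blocks form a $t$-design on $X$.

It remains to check that the cosets $g_i+H_i$ are pairwise disjoint in $V$. Suppose that $x\in X_i$ and $x'\in X_{i'}$ are equal as vectors, where $i\neq i'$. Since $\lambda_1>\lambda_2$ by \eqref{eq:lambda}, some block contains $x$ but not $x'$. Replacing $x$ by $x'$ produces another block. The patterns $\kappa$ and $\kappa'$ of these two blocks are distinct members of $\cK$, and $\support(\kappa')\subseteq\support(\kappa)\cup\{i'\}$. This contradicts Lemma~\ref{lem-refine}(ii). Hence $X$ is an $n$-subset $P$ of $V$.
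\end{proof}

\subsection{The codes and their designs}

With $P$ and $b$ as in Lemma~\ref{lem-sum}, let $L$ be the space of polynomials over $\gf(q)$ spanned by
$$1,\ x,\ \ldots,\ x^{k-2},\ x^k-bx^{k-1},$$
and define
$$\C(P,b)=\{(f(a))_{a\in P}:f\in L\}.$$
We can now state the main theorem of the paper.

\begin{theorem}\label{thm-main}
Let $t\geq2$ and $k\geq8t$, and let $p>t$ be a prime. For every sufficiently large power $Q$ of $q_0$, let $n$, $q$ and $\lambda$ be given by \eqref{eq:param}. Then $q\leq n^{3t}$, and the code $\C=\C(P,b)$ over $\gf(q)$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\C$ is an $[n,k,n-k]$ code and $\C^\perp$ is an $[n,n-k,k]$ code, so both are near MDS. Their weight distributions are given by Lemma~\ref{lem-DL} and
$$A_{n-k}=A_k^\perp=(q-1)\lambda\binom nt\Big/\binom kt.$$
\item[{\rm (ii)}] The minimum weight codewords of $\C^\perp$ support a nontrivial $t$-$(n,k,\lambda)$ design. Those of $\C$ support the complementary design.
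\item[{\rm (iii)}] The codewords of weight $k+1$ in $\C^\perp$ support a nontrivial $t$-$(n,k+1,\lambda')$ design. The codewords of weight $n-k+1$ in $\C$ support the complement of a nontrivial $t$-$(n,k-1,\lambda'')$ design. Here
$$\lambda'=\binom{n-t}{k+1-t}-\frac{(k+1)(n-k)\lambda}{k+1-t},\qquad \lambda''=\binom{n-t}{k-1-t}-(k-t)\lambda.$$
\item[{\rm (iv)}] The codewords of each larger weight in $\C$ and in $\C^\perp$ support the complete design.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound on $q$ follows from \eqref{eq:param}. Let $\cB$ be the block set in Lemma~\ref{lem-sum}. Since all blocks have the same sum, two different blocks never share $k-1$ points.

A nonzero $f\in L$ has at most $k$ roots. It has $k$ roots in $P$ if and only if it is a multiple of $\prod_{a\in S}(x-a)$ for some $S\in\cB$. Thus $\C$ is an $[n,k,n-k]$ code whose minimum weight codewords are supported on the complements of the blocks. In the generator matrix given by the above basis of $L$, we also see that
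\begin{itemize}
\item any $k-1$ columns are independent, by the Vandermonde determinant;
\item $k$ columns are dependent if and only if they form a block;
\item any $k+1$ columns have rank $k$.
\end{itemize}
So $\C^\perp$ has minimum distance $k$, and $\cB_k(\C^\perp)=\cB$. Minimum weight codewords with the same support are proportional. This proves (i) and (ii).

A $(k+1)$-set carries exactly one nonzero word of $\C^\perp$, up to scalars. This word has weight $k+1$ precisely when the set contains no block. A $(k+1)$-set contains at most one block. Hence the number of $(k+1)$-sets that contain both a given $t$-set and a block is
$$(n-k)\lambda+t(\lambda_{t-1}-\lambda)=\frac{(k+1)(n-k)\lambda}{k+1-t}.$$
This gives $\lambda'$. Similarly, exactly one nonzero word of $\C$, up to scalars, vanishes on a given $(k-1)$-set. It has no further zero precisely when the set lies in no block. A given $t$-set lies in $(k-t)\lambda$ of the $(k-1)$-subsets of blocks, which gives $\lambda''$. Since $\lambda=O(n^{k-5t/2})$, both $\lambda'$ and $\lambda''$ are positive for large $Q$. They are smaller than the indices of the complete designs because $\lambda>0$. This proves (iii).

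For (iv), recall that a vector space over $\gf(q)$ is not a union of $q$ or fewer proper subspaces, and note that $n\leq q$. Let $R\subseteq P$ with $|R|\leq k-2$. For each $a\notin R$ the columns indexed by $R\cup\{a\}$ are independent, so some word of $\C$ vanishes on $R$ but not at $a$. Therefore a single word has zero set exactly $R$. Now let $|R|\geq k+2$. Each column indexed by $R$ is a combination of the other columns indexed by $R$. So for each $a\in R$ some word of $\C^\perp$ is supported inside $R$ and is nonzero at $a$. Therefore a single word has support exactly $R$.
\end{proof}

\begin{example}
Let $p=7$. Taking $(t,k)=(5,40)$ gives infinitely many $[n,40,n-40]$ near MDS codes of characteristic $7$ that support nontrivial $5$-designs. Taking $(t,k)=(6,48)$ gives infinitely many $[n,48,n-48]$ near MDS codes whose duals support nontrivial $6$-designs with block sizes $48$ and $49$.
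\end{example}

\begin{remark}
{\em Some comments on Theorem~\ref{thm-main} are in order.
\begin{itemize}
\item The proof uses neither the Assmus--Mattson theorem nor an automorphism group of the code. It also assumes no existence theorem for designs, so it gives another proof that nontrivial simple $t$-designs exist for all $t$.
\item If $p\nmid k$, translating $P$ by $-b/k$ makes $b=0$. Hence strongly additive designs of every strength exist, and the code may be taken to be spanned by the evaluations of $1,x,\ldots,x^{k-2},x^k$.
\item The hypothesis $p>t$ is needed only in Case 2 of Lemma~\ref{lem-tests}.
\item We have not tried to optimize the bound $k\geq8t$. The constants $c_1$ and $c_2$ are enormous, so the theorem does not produce codes of practical length.
\end{itemize}}
\end{remark}

\section{A family of cyclic codes supporting $4$-designs}\label{sec-cyclic}

In this section, $q=2^s$ with $s\geq4$, and $\beta$ is a primitive $(q+1)$-th root of unity in $\gf(q^2)$. Put
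$$J=\{1,3,5,\ldots,q/4+1\}\cup\{q/4\}.$$
Let $\cD_q$ be the cyclic code of length $q+1$ over $\gf(q)$ with nonzeros $\beta^{\pm j}$, $j\in J$. It has dimension $2|J|=q/4+4$, and its trace representation is
$$\cD_q=\Big\{\Big(\tr_{q^2/q}\Big(\sum_{j\in J}a_j\beta^{ij}\Big)\Big)_{i=0}^{q}:a_j\in\gf(q^2)\Big\}.$$

Let $K=q/2+2$. For a finite field $\mathbb F$ of characteristic $2$, let $\cV(\mathbb F)$ be the space of binary forms spanned by the monomials $X^iY^{K-i}$ with $i$ even or $i\in\{1,K-1\}$. Its members are the forms
\begin{equation}\label{eq:form}
f=g^2+XY\ell^{\,q/2},
\end{equation}
where $g$ is a form of degree $K/2$ and $\ell$ is a linear form, both uniquely determined by $f$. If $\ell\neq0$, we call its zero on the projective line the \emph{pole} of $f$.

\begin{lemma}\label{lem-forms}
The space $\cV(\mathbb F)$ is invariant under invertible linear substitutions, and these transform the pole of a form in the same way as its zeros. The code $\cD_q$ is obtained by evaluating $\cV(\gf(q))$ at a system of representatives of the points of $\PG(1,\gf(q))$.
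\end{lemma}

\begin{proof}
A substitution with determinant $\Delta$ turns $XY$ into $\Delta XY$ plus a square. Since $\ell^{q/2}$ is a square, the first statement follows from \eqref{eq:form}.

Choose $\xi\in\gf(q^2)\setminus\gf(q)$, and put $u=X+\xi Y$ and $\bar u=X+\xi^qY$. As $K/2=q/4+1$ is odd, the first statement shows that the forms $u^{K/2\pm j}\bar u^{K/2\mp j}$ with $j\in J$ are a basis of $\cV(\gf(q^2))$. The members of $\cV(\gf(q))$ are those fixed by conjugation, namely
$$\sum_{j\in J}\big(a_ju^{K/2+j}\bar u^{K/2-j}+a_j^qu^{K/2-j}\bar u^{K/2+j}\big).$$
Let $\zeta$ be the square root of $\beta$. The values $u=\zeta^i$, $0\leq i\leq q$, represent the points of $\PG(1,\gf(q))$, because $\gcd(q-1,q+1)=1$. At $u=\zeta^i$ we have $\bar u=\zeta^{-i}$, so the form takes the value $\tr_{q^2/q}(\sum_ja_j\beta^{ij})$.
\end{proof}

We write $\PG(1,\gf(q))=\gf(q)\cup\{\infty\}$. By a \emph{hyperplane} of $\gf(q)$ we mean one of the $2(q-1)$ sets $\{x:\tr_{q/2}(ax)=\epsilon\}$, where $a\neq0$ and $\epsilon\in\{0,1\}$.

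\begin{lemma}\label{lem-zeros}
A nonzero $f\in\cV(\gf(q))$ has at most $q/2+1$ zeros in $\PG(1,\gf(q))$. If equality holds, then $f$ has a pole. The forms with pole $\infty$ for which equality holds are exactly those with $f(x,1)$ a nonzero multiple of $\tr_{q/2}(ax)+\epsilon$, where $a\neq0$ and $\epsilon\in\{0,1\}$. Their supports are the hyperplanes of $\gf(q)$.
\end{lemma}

\begin{proof}
A nonzero square has at most $q/4+1$ zeros. So assume that $f$ has a pole and at least $q/2+1$ zeros. By Lemma~\ref{lem-forms} we may move the pole to $\infty$. After scaling, $F(x)=f(x,1)$ is monic. It equals a square plus $cx$ for some $c\neq0$, so $F'=c$ and all roots of $F$ are simple.

If $\deg F=K$, then $\infty$ is not a zero. In this case $F$ has at least $K-1$ roots in $\gf(q)$, and hence it splits. If $\deg F<K$, then $\deg F\leq q/2$, and so $F$ has degree $q/2$ and splits. In both cases $x^q+x=FG$ with $G$ monic and $0<\deg G\leq q/2\leq\deg F$. Differentiation gives
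$$1=cG+FG'.$$
Hence $G'\neq0$ and $\deg G=\deg F+\deg G'$. This forces $\deg F=\deg G=q/2$. Comparing leading coefficients gives $G'=c$, and so $G=F+1/c$. Therefore
$$(cF)^2+cF=c^2(x^q+x).$$
The polynomial $\tr_{q/2}(c^2x)=\sum_{i<s}(c^2x)^{2^i}$ satisfies the same equation. Thus $cF=\tr_{q/2}(c^2x)+\epsilon$ with $\epsilon\in\{0,1\}$.

Conversely, $\tr_{q/2}(ax)+\epsilon$ with $a\neq0$ defines a member of $\cV(\gf(q))$ with pole $\infty$. It vanishes at $\infty$ and on one hyperplane, and its support is the complementary hyperplane.
\end{proof}

\begin{theorem}\label{thm-cyclic}
Let $q=2^s$ with $s\geq4$. The cyclic code $\cD_q$ has parameters $[q+1,q/4+4,q/2]$, and $A_{q/2}=2(q-1)^2(q+1)$. Its minimum weight codewords support a
$$4\text{-}\left(q+1,\ \frac q2,\ \frac{(q-4)(q-6)}{8}\right)$$
design.
\end{theorem}

\begin{proof}
The minimum distance and the value of $A_{q/2}$ follow from Lemmas~\ref{lem-forms} and \ref{lem-zeros}. Minimum weight codewords with the same support are proportional, so every block has a unique pole. The blocks with pole $\infty$ are the hyperplanes of $\gf(q)$. The blocks with pole $c\in\gf(q)$ are the preimages of the hyperplanes under $x\mapsto1/(x+c)$.

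Four distinct elements of $\gf(q)$ lie in $q/4-1$ hyperplanes if their sum is zero. Otherwise they are affinely independent over $\gf(2)$ and lie in $q/8-1$ hyperplanes.

Let $T$ be a $4$-set. The block set is invariant under $\PGL(2,q)$, so we may assume that $T\subseteq\gf(q)$. Write
$$h(x)=\prod_{a\in T}(x+a)=x^4+\sigma_1x^3+\sigma_2x^2+\sigma_3x+\sigma_4.$$
Call a point outside $T$ \emph{special} if, with this point as the pole, the four images of the points of $T$ have sum zero. Then $\infty$ is special if and only if $\sigma_1=0$. A point $c\in\gf(q)\setminus T$ is special if and only if
$$\sum_{a\in T}\frac1{a+c}=\frac{h'(c)}{h(c)}=\frac{\sigma_1c^2+\sigma_3}{h(c)}=0.$$
Since $h$ has simple roots, $(\sigma_1,\sigma_3)\neq(0,0)$, and $h'$ has no root in $T$. So exactly one of the $q-3$ points outside $T$ is special. No block contains its pole. The number of blocks containing $T$ is therefore
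$$\left(\frac q4-1\right)+(q-4)\left(\frac q8-1\right)=\frac{(q-4)(q-6)}{8}.$$
This completes the proof.
\end{proof}

\begin{example}
The code $\cD_{16}$ has parameters $[17,8,8]$ and supports a $4$-$(17,8,15)$ design. These are also the parameters of the sporadic quaternary code, and of its design, in the last section of \cite{WTD23}. The code $\cD_{64}$ has parameters $[65,20,32]$ and supports a $4$-$(65,32,435)$ design.
\end{example}

\begin{remark}
{\em Designs with the parameters in Theorem~\ref{thm-cyclic} go back to Alltop \cite{Alltop69,Alltop72}; see also Hubaut \cite{Hubaut74}. We claim no novelty for the designs or for the counting argument. The contribution is that they are supported by the minimum weight codewords of cyclic codes. The description of cyclic codes of length $q+1$ by invariant spaces of binary forms is also used in \cite{BK26,WWH26}.}
\end{remark}

\section{Summary and concluding remarks}\label{sec-final}

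\subsection{Summary of the results}

\begin{itemize}
\item For every $t\geq2$, every dimension $k\geq8t$ and every characteristic $p>t$, there are infinitely many near MDS codes which, together with their duals, support nontrivial simple $t$-designs (Theorem~\ref{thm-main}). To our knowledge, these include the first infinite families of linear codes supporting nontrivial $5$-designs, and the first linear codes supporting nontrivial $t$-designs with $t\geq6$.
\item For every $q=2^s\geq16$, there is a cyclic code of length $q+1$ over $\gf(q)$ whose minimum weight codewords support a nontrivial $4$-design (Theorem~\ref{thm-cyclic}). For even $s$ we know of no earlier infinite family of this kind.
\end{itemize}

\subsection{Two open problems}

The strongest possible extension of \cite{WTD23} would combine arbitrary strength with the constacyclic structure. We have not achieved this. Our point set $P$ is a union of additive cosets, and the construction supplies no cyclic symmetry of it. In particular, the two questions in \cite{WTD23} on constacyclic codes supporting $5$-designs remain open.

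\begin{open}
Do constacyclic codes support nontrivial $t$-designs for every $t$?
\end{open}

In Theorem~\ref{thm-main} the field grows with the length, and its characteristic exceeds $t$.

\begin{open}
Do linear codes over a fixed finite field, for instance binary codes, support nontrivial $t$-designs for every $t$?
\end{open}

\begin{thebibliography}{99}

\bibitem{Alltop69} W. O. Alltop, ``An infinite class of 4-designs,'' \emph{J. Combin. Theory}, vol. 6, pp. 320--322, 1969.

\bibitem{Alltop72} W. O. Alltop, ``An infinite class of 5-designs,'' \emph{J. Combin. Theory Ser. A}, vol. 12, pp. 390--395, 1972.

\bibitem{AM69} E. F. Assmus, Jr. and H. F. Mattson, Jr., ``New 5-designs,'' \emph{J. Combin. Theory}, vol. 6, pp. 122--151, 1969.

\bibitem{BK26} J.-H. Baek and J.-L. Kim, ``A second infinite family of near-MDS codes holding 4-designs,'' arXiv:2611.39596, 2026.

\bibitem{Bush52} K. A. Bush, ``Orthogonal arrays of index unity,'' \emph{Ann. Math. Statist.}, vol. 23, pp. 426--434, 1952.

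\bibitem{CFP17} A. Caggegi, G. Falcone, and M. Pavone, ``On the additivity of block designs,'' \emph{J. Algebraic Combin.}, vol. 45, pp. 271--294, 2017.

\bibitem{DT20} C. Ding and C. Tang, ``Infinite families of near MDS codes holding $t$-designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 9, pp. 5419--5428, 2020.

\bibitem{DL95} S. Dodunekov and I. Landgev, ``On near-MDS codes,'' \emph{J. Geom.}, vol. 54, pp. 30--43, 1995.

\bibitem{HLWZ26} H. Hu, N. Li, Y. Wu, and X. Zeng, ``Infinite families of constacyclic codes supporting 3-designs and their applications in coding theory,'' arXiv:2605.05613, 2026.

\bibitem{Hubaut74} X. Hubaut, ``Two new families of 4-designs,'' \emph{Discrete Math.}, vol. 9, pp. 247--249, 1974.

\bibitem{ISN87} M. Ito, A. Saito, and T. Nishizeki, ``Secret sharing scheme realizing general access structure,'' in \emph{Proc. IEEE Globecom}, 1987, pp. 99--102.

\bibitem{LTFL25} H. Liu, C. Tang, C. Fan, and R. Luo, ``Combinatorial $t$-designs from finite abelian groups and their applications to elliptic curve codes,'' arXiv:2506.00429, 2025.

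\bibitem{LTFZ26} H. Liu, C. Tang, C. Fan, and Z. Zhou, ``When do subset sums in finite abelian groups support 2-designs?'' arXiv:2607.24426, 2026.

\bibitem{TD21} C. Tang and C. Ding, ``An infinite family of linear codes supporting 4-designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 1, pp. 244--254, 2021.

\bibitem{Teirlinck87} L. Teirlinck, ``Non-trivial $t$-designs without repeated blocks exist for all $t$,'' \emph{Discrete Math.}, vol. 65, pp. 301--311, 1987.

\bibitem{WWH26} L. Wang, H. Wu, and S. Hu, ``3-designs from $\mathrm{GL}_2(\mathbb F_q)$-invariant subspaces of $\mathbb F_q[X,Y]_k$,'' arXiv:2604.21183, 2026.

\bibitem{WTD23} X. Wang, C. Tang, and C. Ding, ``Infinite families of cyclic and negacyclic codes supporting 3-designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, no. 4, pp. 2341--2354, 2023; arXiv:2207.07262.

\bibitem{WQH26} H. Wei, S. Qiang, and S. Hong, ``On almost MDS codes holding $(n-k-1)$-designs and an open problem on Witt design,'' arXiv:2610.29744, 2026.

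\bibitem{YZ22} Q. Yan and J. Zhou, ``Infinite families of linear codes supporting more $t$-designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022; arXiv:2106.10903.

\bibitem{ZZWL25} Y. Zhang, D. Zheng, X. Wang, and W. Lu, ``Several new infinite families of NMDS codes with arbitrary dimensions supporting $t$-designs,'' arXiv:2504.06546, 2025.

\end{thebibliography}

\end{document}
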